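\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Int}{\mathrm{Int}\,}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\begin{document}
\title{Convergence of K\"ahler to real polarizations \\ on flag manifolds via matrix exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hamilton and Konno that the complex structure of a flag manifold can be deformed so that holomorphic sections of a prequantum line bundle converge to delta-function sections on the Bohr-Sommerfeld fibers of the Gelfand-Cetlin system.
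No toric degeneration is used.
The deformation is a product of matrix exponentials, and the sections are the Gelfand-Cetlin basis vectors.
\end{abstract}

\section{Introduction}

Geometric quantization starts from a symplectic manifold with a prequantum line bundle, and its output depends a priori on a polarization.
A compatible complex structure gives the space of holomorphic sections.
A completely integrable system gives the space of covariantly constant sections over its Bohr-Sommerfeld fibers.
The two spaces are expected to agree.
For a flag manifold with the Gelfand-Cetlin system, Guillemin and Sternberg \cite{GS} showed that their dimensions do.

A more geometric comparison was found for toric manifolds by Baier, Florentino, Mour\~ao and Nunes \cite{BFMN}.
They deform the complex structure by means of a convex function of the moment map, and each monomial section becomes a Gaussian which concentrates on one Bohr-Sommerfeld fiber.
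Hamilton and Konno \cite{HK} proved the corresponding theorem for flag manifolds by reducing it to the toric case.
Their proof uses the toric degeneration of Kogan and Miller \cite{KM}, its symplectic description in \cite{NNU}, two gradient-Hamiltonian flows, a Moser argument for submanifolds of a toric manifold, and a diagonal argument which couples the degeneration to the deformation of \cite{BFMN}.
Hamilton, Harada and Kaveh \cite{HHK} later extended this method to more general toric degenerations.

In this paper we prove the theorem of \cite{HK} directly on the flag manifold.
Regard a flag $x$ as a Hermitian $n\times n$ matrix, and let $A_k(x)$ be its upper left $k \times k$ block.
The Gelfand-Cetlin system $\mu$ lists the eigenvalues of these blocks.
We define $J_s$ to be the pull-back of the standard complex structure by the map
\begin{equation}\label{Phi}
\Phi_s(x)=e^{sA_1(x)}e^{sA_2(x)}\cdots e^{sA_{n-1}(x)}\,x .
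\end{equation}
The proof then proceeds as follows.
Differentiating a single exponential, we see that $\Phi_s$ is a diffeomorphism and that $J_s$ is compatible with the symplectic form.
The Gelfand-Cetlin basis vector labelled by $m$ lies in an irreducible $GL_k$-module for every $k$, and on this module $e^{sA_k(x)}$ is dominated by its largest eigenvalue.
As a result the corresponding $J_s$-holomorphic section is the Gaussian $e^{-s|\mu-m|^2/2}$ times a bounded factor, which converges to a product of inner products of highest weight vectors.
This product is non-zero and is covariantly constant on $\mu^{-1}(m)$, and the theorem follows.

The Gaussian mechanism is that of \cite{BFMN}.
The formula (\ref{Phi}) is the Hamiltonian flow of a multiple of $|\mu|^2$ continued to imaginary time, and the idea of deforming K\"ahler structures in this way is taken from Mour\~ao and Nunes \cite{MN} and Kirwin, Mour\~ao and Nunes \cite{KMN}.
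For convex functions of the moment map of a torus action, Leung and Wang \cite{LW} proved that such deformations exist for all time.
For invariant convex functions on the cotangent bundles of compact groups and symmetric spaces, the deformations and the limits of holomorphic sections are studied in \cite{BHKMN,BFHMN}.
Proposition \ref{step} below is an analogue of these constructions, which we iterate along the chain $U(n-1)\supset\dots\supset U(1)$.
None of the results of these papers is needed in the proof.

The paper is arranged as follows.
Section \ref{main} contains the statement of the theorem and the classical facts that we use.
Section \ref{deform} treats the deformation by one exponential.
In Section \ref{gc} we construct the limiting sections.
In Section \ref{pf} we prove the theorem.

\section{Main results}\label{main}

Let $\F=GL_n/B$ be the flag manifold, where $n\ge2$ and $B$ is the group of upper triangular matrices.
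Let $J$ be its complex structure and $d=\frac{n(n-1)}{2}$ its complex dimension.
Fix positive integers $a_1,\dots,a_{n-1}$.
Let $(L,h,\nabla)$ be the pull-back of $\mathcal{O}(a_1,\dots,a_{n-1})$, with its Fubini-Study metric and Chern connection, by the Pl\"ucker embedding $\F\to\prod_{l=1}^{n-1}\mathbb{P}(\bigwedge^l\C^n)$.
Its first Chern form $\omega=\frac{\ii}{2\pi}R^\nabla$ is a K\"ahler form.

We describe these data by a representation.
Set
$$
u_0=\bigotimes_{l=1}^{n-1}(e_1\wedge\dots\wedge e_l)^{\otimes a_l},\qquad C=GL_n\,u_0,\qquad V=\mathrm{span}\,C .
$$
Then $V$ is the irreducible $GL_n$-module with highest weight $\lambda=(\lambda^1>\dots>\lambda^n)$, where $\lambda^j=a_j+\dots+a_{n-1}$ and $\lambda^n=0$.
It carries the standard $U(n)$-invariant inner product $\langle~,~\rangle$, which we take to be linear in the first variable.
The $\C^\times$-bundle $p\colon C\to\F$, $gu_0\mapsto gB$, is the complement of the zero section of $L^*$, and the norm of $V$ gives the metric dual to $h$.
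So we identify sections of $L$ with functions $f\colon C\to\C$ satisfying $f(zu)=zf(u)$ for $z\in\C^\times$.
The pointwise norm of such a section is $|f|_h=|f(u)|/|u|$.
Throughout the paper $u$ denotes a point of $C$ and $x=p(u)$.
For $\xi\in\gl_n$ we write $\xi u\in T_uC\subset V$ and $\xi x\in T_x\F$ for the infinitesimal actions.

Next we recall the Gelfand-Cetlin system.
The moment map of the $U(n)$-action is identified with the Hermitian matrix $A_n(x)$ defined by
\begin{equation}\label{A}
\tr(A_n(x)\xi)=\frac{\langle \xi u,u\rangle}{|u|^2}\qquad\text{for $\xi\in\gl_n$.}
\end{equation}
Explicitly, $A_n(gB)=g\,\mathrm{diag}(\lambda)\,g^{-1}$ for $g\in U(n)$.
Embed $GL_k$ and $\gl_k$ in $GL_n$ and $\gl_n$ as upper left blocks.
Let $A_k(x)\in\gl_k$ be the upper left block of $A_n(x)$, and let $\mu_k=(\mu_k^1\ge\dots\ge\mu_k^k)$ be its eigenvalues.
The Gelfand-Cetlin system is the continuous map $\mu=(\mu_1,\dots,\mu_{n-1})\colon\F\to\R^d$.
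The Gelfand-Cetlin polytope $\Delta$ is the set of $m=(m_1,\dots,m_{n-1})\in\R^d$ such that
\begin{equation}\label{interlace}
m_{k+1}^j\ge m_k^j\ge m_{k+1}^{j+1}\qquad\text{for $1\le j\le k\le n-1$, where $m_n=\lambda$.}
\end{equation}
Its interior $\Int\Delta$ is given by the strict inequalities.
We set $\F^\circ=\mu^{-1}(\Int\Delta)$.
As in \cite{HK}, the normalization is such that the Bohr-Sommerfeld fibers in $\F^\circ$ lie over the integral points.

We use the following three classical facts.
\begin{itemize}
\item[(a)] (Guillemin-Sternberg \cite{GS}) We have $\mu(\F)=\Delta$. On $\F^\circ$ the map $\mu$ is a smooth submersion. Its fibers there are Lagrangian tori, whose tangent spaces are spanned by the Hamiltonian vector fields of the functions $\mu_k^j$.
\item[(b)] (Borel-Weil \cite{Se}) The map $v\mapsto\langle\,\cdot\,,v\rangle|_C$ is a conjugate-linear isomorphism from $V$ onto the space of holomorphic sections of $L$.
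\item[(c)] (Branching rule \cite[Section 8.1]{GW}) The irreducible $GL_{k+1}$-module with highest weight $m_{k+1}$ is the direct sum, with multiplicity one, of the irreducible $GL_k$-modules whose highest weights $m_k\in\Z^k$ satisfy $m_{k+1}^j\ge m_k^j\ge m_{k+1}^{j+1}$ for all $j$.
\end{itemize}

The following is Theorem 2.1 of \cite{HK}, with the additional information that the family is smooth and that the limits have total mass one.

\begin{theorem}\label{mainth}
There is a family $\{J_s\}_{s\in[0,\infty)}$ of complex structures on $\F$ with the following properties.
\newline
$(1)$ $J_s$ depends smoothly on $s$.
\newline
$(2)$ $J_0=J$.
\newline
$(3)$ $(\F,\omega,J_s)$ is K\"ahler for every $s$. Hence the $(0,1)$-part of $\nabla$ with respect to $J_s$ is a holomorphic structure $\overline{\partial}^s$ on $L$.
\newline
$(4)$ The spaces $H^0(L,\overline{\partial}^s)$ have bases $\{\sigma^m_s\mid m\in\Delta\cap\Z^d\}$, depending smoothly on $s$, for which the following holds.
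For each $m\in\Int\Delta\cap\Z^d$ there are a covariantly constant section $\delta_m$ of $L|_{\mu^{-1}(m)}$ of unit length and a smooth probability measure $d\theta_m$ on $\mu^{-1}(m)$ such that
$$
\lim_{s\to\infty}\int_\F\Bigl\langle\phi,\frac{\sigma^m_s}{\Vert\sigma^m_s\Vert_{L^1(\F)}}\Bigr\rangle\frac{\omega^d}{d!}
=\int_{\mu^{-1}(m)}\langle\phi,\delta_m\rangle\,d\theta_m
$$
for every smooth section $\phi$ of $L^*$. Here the brackets denote the pairing of $L^*$ with $L$.
\end{theorem}

\section{Deformation by the moment map}\label{deform}

In this section we deform a $U(k)$-invariant metric on $L$ by the exponential of its moment map.
The complex structures of $\F$ and $C$ are kept fixed.

By a \emph{norm} we mean a smooth function $N\colon C\to(0,\infty)$ with $N(zu)=|z|N(u)$.
It defines a Hermitian metric $|f|/N$ on $L$, whose Chern connection $\nabla^N$ and first Chern form $\omega_N$ are given by
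\begin{equation}\label{chern}
\nabla^Nf=df-f\beta_N,\qquad d\beta_N=2\pi\ii\,p^*\omega_N,\qquad\text{where $\beta_N=\partial\log N^2$.}
\end{equation}
Note that $\beta_N$ is the only $(1,0)$-form with real part $d\log N$, and that it takes the value $1$ on the radial vector $u\in T_uC$.
We call $N$ \emph{positive} if $\omega_N$ is a K\"ahler form.
The norm $|u|$ is positive and gives $\nabla$ and $\omega$. We denote its form $\beta_N$ by $\beta$.

Suppose that $N$ is $U(k)$-invariant. Define $A^N\colon\F\to\gl_k$ by
\begin{equation}\label{AN}
\tr(A^N(x)\xi)=\beta_N(\xi u)\qquad\text{for $\xi\in\gl_k$.}
\end{equation}
This map is $U(k)$-equivariant.
It takes Hermitian values, because $\beta_N(\xi u)$ is imaginary for $\xi\in\mathfrak{u}(k)$.
For the norm $|u|$ it is $A_k$, by (\ref{A}).
If $H\in\gl_k$ is Hermitian, the flow of $\ii H$ preserves $\beta_N$, so Cartan's formula gives the moment map equation
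\begin{equation}\label{moment}
\tr\bigl(dA^N(X)H\bigr)=2\pi\,\omega_N\bigl(X,J(Hx)\bigr)\qquad\text{for $X\in T_x\F$.}
\end{equation}

\begin{proposition}\label{step}
Let $N$ be a positive $U(k)$-invariant norm, $A=A^N$ and $s\ge0$. Define $G\colon C\to C$ by
$$
G(u)=e^{-\frac s2\tr A(x)^2}\,e^{sA(x)}u .
$$
$(1)$ $G$ is a diffeomorphism commuting with $\C^\times$ and $U(k)$.
\newline
$(2)$ The norm $N'=N\circ G^{-1}$ satisfies $G^*\beta_{N'}=\beta_N$.
\newline
$(3)$ $N'$ is positive.
\end{proposition}

\begin{proof}
We may assume $s>0$.
The map $G$ commutes with $\C^\times$ and $U(k)$, and it covers $\psi_s(x)=e^{sA(x)}x$.
First we compute its differential.
Fix $u\in C$ and $Y\in T_uC$, and set
$$
X=dp(Y),\qquad \eta=dA(X),\qquad D=\ad A(x).
$$
The matrix $\eta$ is Hermitian.
The operator $D$ is self-adjoint for the inner product $\tr(Z_1Z_2^*)$ on $\gl_k$, and it exchanges Hermitian and skew-Hermitian matrices.
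Let $g$ be the linear automorphism $e^{-\frac s2\tr A(x)^2}e^{sA(x)}$ of $V$ at the fixed point $x$. It preserves $C$.
By the formula for the derivative of the exponential map,
\begin{equation}\label{dG}
dG(Y)=g\bigl(Y+\zeta u-s\tr(A\eta)\,u\bigr),\qquad\text{where $\zeta=\int_0^se^{-tD}\eta\,dt$.}
\end{equation}

$(1)$ Suppose that $d\psi_s(X)=0$. By (\ref{dG}) this means $X+\zeta x=0$.
The Hermitian and skew-Hermitian parts of $\zeta$ are
$$
\zeta_+=\int_0^s\cosh(tD)\eta\,dt,\qquad \zeta_-=-\int_0^s\sinh(tD)\eta\,dt .
$$
Since $A$ is $U(k)$-equivariant, $dA(\zeta_-x)=-D\zeta_-=\cosh(sD)\eta-\eta$.
Applying $dA$ to $X+\zeta_-x+\zeta_+x=0$, we therefore get
$$
\cosh(sD)\eta+dA(\zeta_+x)=0 .
$$
Multiply by $\zeta_+$ and take the trace.
By (\ref{moment}), the positivity of $N$ and the operator inequality $\cosh(sD)\cosh(tD)\ge1$, we have
$$
0=\int_0^s\tr\bigl(\cosh(sD)\eta\cdot\cosh(tD)\eta\bigr)dt+2\pi\,\omega_N\bigl(\zeta_+x,J(\zeta_+x)\bigr)\ge s\tr\eta^2 .
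$$
Hence $\eta=0$, so $\zeta=0$ and $X=0$.
Thus $\psi_s$ is a local diffeomorphism.
Since $\F$ is compact, connected and simply connected, $\psi_s$ is a diffeomorphism, and so is its $\C^\times$-equivariant lift $G$.

$(2)$ By (\ref{AN}) we have $\beta_N(\zeta u)=\tr(A\zeta)$.
This equals $s\tr(A\eta)$, because $\tr(Ae^{-tA}\eta e^{tA})=\tr(A\eta)$.
So (\ref{dG}) gives
$$
\beta_N\bigl(g^{-1}dG(Y)\bigr)=\beta_N(Y).
$$
In other words, the value of $(G^{-1})^*\beta_N$ at $G(u)$ is $\beta_N\circ g^{-1}$, which is complex linear.
Thus $(G^{-1})^*\beta_N$ is a $(1,0)$-form with real part $d\log N'$, and so it equals $\beta_{N'}$.

$(3)$ By $(2)$ and (\ref{chern}) we have $\omega_{N'}=(\psi_s^{-1})^*\omega_N$.
So the real $(1,1)$-form $\omega_{N'}$ is non-degenerate for all $s\ge0$ and depends continuously on $s$.
It is positive for $s=0$, and hence for all $s$.
\end{proof}

\section{The Gelfand-Cetlin basis and the limiting sections}\label{gc}

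In this section we attach a section of $L|_{\F^\circ}$ to each integral point of $\Delta$.

By (c), each $m\in\Delta\cap\Z^d$ determines a chain
$$
V=W_n\supset W_{n-1}\supset\dots\supset W_1,
$$
where $W_k$ is an irreducible $GL_k$-module with highest weight $m_k$.
Choose a unit vector $v_m$ in the line $W_1$.
Again by (c), these vectors form a basis of $V$, the Gelfand-Cetlin basis.
From now on we fix $m$.

Conjugate $A_k(x)$ by $U(k)$ into $\mathrm{diag}(\mu_k(x))$, and recall that the weight $m_k$ of $W_k$ has multiplicity one and that the other weights are obtained from it by subtracting sums of positive roots.
This shows the following.
\begin{itemize}
\item[(i)] For $x\in\F$, the matrix $A_k(x)$ acts on $W_k$ as a self-adjoint operator whose largest eigenvalue is $m_k\cdot\mu_k(x)=\sum_jm_k^j\mu_k^j(x)$.
\item[(ii)] For $x\in\F^\circ$ the numbers $\mu_k^1(x),\dots,\mu_k^k(x)$ are distinct, and so this eigenvalue is simple.
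Its eigenline $\ell_k(x)\subset W_k$ is the highest weight line for the Borel subalgebra $\mathfrak{b}^+_k\subset\gl_k$ spanned by the eigenvectors of $\ad A_k(x)$ with eigenvalues $\ge0$.
The spectral projection $\Pi_k^j\in\gl_k$ of the matrix $A_k(x)$ for the eigenvalue $\mu_k^j(x)$ acts on $\ell_k(x)$ by the scalar $m_k^j$.
\end{itemize}
Note that $\ell_n(x)=\C u$ and $\ell_1(x)=\C v_m$.
Let $P_k(x)$ be the orthogonal projection onto $\ell_k(x)$, which is smooth in $x\in\F^\circ$.
We define a section $b^m$ of $L|_{\F^\circ}$ by
$$
b^m(u)=\langle u,P_{n-1}(x)\cdots P_1(x)v_m\rangle .
$$
If we set $w_n=u$ and $w_1=v_m$, and choose any unit vectors $w_k\in\ell_k(x)$ for $1<k<n$, then
\begin{equation}\label{product}
b^m(u)=\prod_{k=1}^{n-1}\langle w_{k+1},w_k\rangle .
\end{equation}

\begin{proposition}\label{limit}
$(1)$ $b^m$ vanishes nowhere on $\F^\circ$.
\newline
$(2)$ If $m\in\Int\Delta$, then the restriction of $b^m$ to $\mu^{-1}(m)$ is covariantly constant.
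\end{proposition}

Part $(1)$ is an instance of the familiar open Borel orbit argument of \cite{VK}.
The use of disjoint spectra in its proof is standard in the study of Gelfand-Cetlin systems; compare \cite{KW}.

\begin{proof}
$(1)$ Fix $x\in\F^\circ$ and $1\le k\le n-1$.
Let $\mathfrak{b}_k^-=\{Z^*\mid Z\in\mathfrak{b}_k^+\}$, which is spanned by the eigenvectors of $\ad A_k$ with eigenvalues $\le0$.
First we show that
\begin{equation}\label{open}
\gl_{k+1}=\mathfrak{b}_k^-\oplus\mathfrak{b}_{k+1}^+ .
\end{equation}
The dimensions of the two summands add up to $(k+1)^2$, so it is enough to show that any $Z$ in their intersection is zero.
Since $Z\in\gl_k$, the upper left $k\times k$ block of $[A_{k+1},Z]$ is $[A_k,Z]$. Hence
$$
0\le\tr\bigl([A_{k+1},Z]Z^*\bigr)=\tr\bigl([A_k,Z]Z^*\bigr)\le0 .
$$
For $Z\in\mathfrak{b}^+_{k+1}$, equality on the left forces $[A_{k+1},Z]=0$.
So the image of $Z$ is an $A_{k+1}$-invariant subspace of $\C^k\subset\C^{k+1}$.
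If it were non-zero, it would contain an eigenvector of $A_{k+1}$, which would be an eigenvector of $A_k$ with the same eigenvalue.
This is impossible, since $\mu(x)$ satisfies (\ref{interlace}) strictly.
Thus (\ref{open}) holds.

The module $W_{k+1}$ is irreducible and $\mathfrak{b}_{k+1}^+$ preserves $\C w_{k+1}$.
So, by (\ref{open}) and the Poincar\'e-Birkhoff-Witt theorem, $w_{k+1}$ generates $W_{k+1}$ as a $\mathfrak{b}_k^-$-module.
On the other hand, $\mathfrak{b}_k^+$ preserves $\C w_k$, so the hyperplane $w_k^\perp\subset W_{k+1}$ is a proper $\mathfrak{b}_k^-$-submodule.
Therefore $w_{k+1}\notin w_k^\perp$, and no factor in (\ref{product}) vanishes.

$(2)$ Fix $x\in\mu^{-1}(m)$ and $1\le j\le k\le n-1$, and set $\xi=\ii\,\Pi_k^j\in\mathfrak{u}(k)$.
At $x$ we have $d\mu_k^j=\tr(dA_k\,\Pi_k^j)$.
So, by (\ref{moment}), $\xi x$ is a non-zero multiple of the Hamiltonian vector field of $\mu_k^j$ at $x$.
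By (a), it suffices to show $\nabla_{\xi x}b^m=0$.

Set $g_t=e^{t\xi}\in U(k)$.
For $l\ge k$, the element $g_t$ preserves $W_l$ and $A_l(g_tx)=g_tA_l(x)g_t^{-1}$.
In particular $A_k(g_tx)=A_k(x)$, and hence $A_l(g_tx)=A_l(x)$ for all $l\le k$.
So we may evaluate (\ref{product}) at $g_tu$ with the vectors $g_tw_n,\dots,g_tw_{k+1},w_k,\dots,w_1$.
Only one factor changes, and by (ii) it becomes
$$
\langle g_tw_{k+1},w_k\rangle=\langle w_{k+1},g_t^{-1}w_k\rangle=e^{\ii\,tm_k^j}\langle w_{k+1},w_k\rangle .
$$
Thus $db^m(\xi u)=\ii\,m_k^j\,b^m(u)$.
Since $\beta(\xi u)=\tr(A_k(x)\xi)=\ii\,\mu_k^j(x)=\ii\,m_k^j$, we get $\nabla_{\xi x}b^m=0$ from (\ref{chern}).
\end{proof}

\section{Proof of main result}\label{pf}

In Subsection \ref{constr} we iterate Proposition \ref{step} to obtain $J_s$ and $\sigma^m_s$.
In Subsection \ref{conv} we let $s$ tend to infinity.

\subsection{Construction of the complex structures and the sections}\label{constr}

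For $s\ge0$ we lift the map $\Phi_s$ in (\ref{Phi}) to $C$ by
$$
F_s(u)=e^{-\frac s2|\mu(x)|^2}\,e^{sA_1(x)}\cdots e^{sA_{n-1}(x)}u .
$$
Since $|\mu|^2=\sum_{k=1}^{n-1}\tr A_k^2$, this is smooth in $(s,u)$.

\begin{lemma}\label{iterate}
$F_s$ is a $\C^\times$-equivariant diffeomorphism of $C$.
The norm $N_s=|F_s^{-1}(\cdot)|$ is positive and satisfies $F_s^*\beta_{N_s}=\beta$.
\end{lemma}

\begin{proof}
Set $F^{(n)}=\mathrm{id}_C$ and
$$
F^{(k)}(u)=e^{-\frac s2\tr A_k(x)^2}e^{sA_k(x)}F^{(k+1)}(u)\qquad\text{for $k=n-1,\dots,1$,}
$$
so that $F^{(1)}=F_s$.
We show by descending induction that $F^{(k)}$ commutes with $U(k)$ and has the properties claimed for $F_s$.
This is clear for $k=n$.
Assume it for $F=F^{(k+1)}$.
Then $N=|F^{-1}(\cdot)|$ is a positive $U(k)$-invariant norm.
For $\xi\in\mathfrak{u}(k)$ we have $dF(\xi u)=\xi F(u)$, and so
$$
\beta_N(\xi F(u))=(F^*\beta_N)(\xi u)=\beta(\xi u)=\tr(A_k(x)\xi).
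$$
Since $\mathfrak{u}(k)$ spans $\gl_k$ over $\C$, this says that $A^N(p(F(u)))=A_k(x)$.
Therefore $F^{(k)}=G\circ F$, where $G$ is the map of Proposition \ref{step} for $N$, and that proposition completes the induction.
\end{proof}

In particular $\Phi_s$ is a diffeomorphism, and we define $J_s=\Phi_s^*J$.
Assertions $(1)$ and $(2)$ of Theorem \ref{mainth} are clear.
By Lemma \ref{iterate} and (\ref{chern}) we have $\omega=\Phi_s^*\omega_{N_s}$.
So $(\omega,J_s)$ is the pull-back of the K\"ahler structure $(\omega_{N_s},J)$, which proves $(3)$.

Lemma \ref{iterate} and (\ref{chern}) also give $\nabla(f\circ F_s)=F_s^*(\nabla^{N_s}f)$ for every section $f$ of $L$.
Hence $f\circ F_s$ is $\overline{\partial}^s$-holomorphic if and only if $f$ is holomorphic in the usual sense.
By (b), the sections
\begin{equation}\label{sigma}
\sigma^m_s(u)=e^{-\frac s2|m|^2}\langle F_s(u),v_m\rangle\qquad(m\in\Delta\cap\Z^d)
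\end{equation}
form a basis of $H^0(L,\overline{\partial}^s)$.
They depend smoothly on $s$.

\subsection{Convergence of the sections}\label{conv}

\begin{lemma}\label{gauss}
For $m\in\Delta\cap\Z^d$, write $\sigma^m_s=e^{-\frac s2|\mu-m|^2}\,b^m_s$.
Then $|b^m_s|_h\le1$ on $\F$, and $b^m_s\to b^m$ locally uniformly on $\F^\circ$ as $s\to\infty$.
\end{lemma}

\begin{proof}
Set $E_k=e^{-s\,m_k\cdot\mu_k(x)}e^{sA_k(x)}$.
In (\ref{sigma}) we move the self-adjoint operators $e^{sA_k(x)}$ to the second variable and complete the square. This gives
$$
b^m_s(u)=\langle u,E_{n-1}\cdots E_1v_m\rangle .
$$
The operator $E_k$ preserves $W_k$, and $W_k\subset W_{k+1}$.
So in this formula each $E_k$ is applied to a vector of $W_k$.
By (i), $E_k|_{W_k}$ has operator norm $1$.
By (ii), the gap between the largest eigenvalue of $A_k(x)|_{W_k}$ and the others is bounded away from zero on compact subsets of $\F^\circ$, so $E_k|_{W_k}\to P_k(x)|_{W_k}$ uniformly on them.
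Both assertions follow.
\end{proof}

Now let $m\in\Int\Delta\cap\Z^d$ and $T=\mu^{-1}(m)$.
By (a), $\mu\colon\F^\circ\to\Int\Delta$ is a proper submersion.
So we can identify the preimage of a small closed ball $\Omega$ centered at $m$ with $\Omega\times T$, in such a way that $\mu$ is the first projection and $\{m\}\times T$ is $T$.
There the Liouville measure is $\rho(y,\theta)\,dy\,d\theta$, where $d\theta$ is a fixed smooth positive measure on $T$ and $\rho$ is smooth and positive.
Set $d\nu=\rho(m,\theta)\,d\theta$.

Let $\varphi_s$ be uniformly bounded continuous functions on $\F$ which converge locally uniformly on $\F^\circ$ to a function $\varphi$. Then
\begin{equation}\label{laplace}
\lim_{s\to\infty}\Bigl(\frac{s}{2\pi}\Bigr)^{d/2}\int_\F e^{-\frac s2|\mu-m|^2}\varphi_s\,\frac{\omega^d}{d!}=\int_T\varphi\,d\nu .
\end{equation}
Indeed, the complement of $\mu^{-1}(\Omega)$ contributes an exponentially small amount, and on $\Omega\times T$ we substitute $y=m+z/\sqrt s$ and use dominated convergence.

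By Proposition \ref{limit}, $b^m|_T$ is covariantly constant and $|b^m|_h$ is a constant $c>0$ on the torus $T$.
By Lemma \ref{gauss}, we can apply (\ref{laplace}) to $\varphi_s=\langle\phi,b^m_s\rangle$ and to $\varphi_s=|b^m_s|_h$.
Dividing the first limit by the second, we obtain
$$
\lim_{s\to\infty}\int_\F\Bigl\langle\phi,\frac{\sigma^m_s}{\Vert\sigma^m_s\Vert_{L^1(\F)}}\Bigr\rangle\frac{\omega^d}{d!}
=\frac{1}{c\,\nu(T)}\int_T\langle\phi,b^m\rangle\,d\nu .
$$
This is Theorem \ref{mainth} $(4)$, with $\delta_m=c^{-1}b^m|_T$ and $d\theta_m=d\nu/\nu(T)$. \qed

\begin{remark}
The same argument localizes $\sigma^m_s$ for integral points $m$ on the boundary of $\Delta$, as announced in \cite[Remark 2.2]{HK}.
Given $r>0$, choose a compact set $K\subset\F^\circ$ of positive volume on which $|\mu-m|\le r/2$.
By Proposition \ref{limit} $(1)$ and Lemma \ref{gauss}, $\Vert\sigma^m_s\Vert_{L^1(\F)}\ge c'e^{-sr^2/8}$ for some $c'>0$ and all large $s$.
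Hence $\sigma^m_s/\Vert\sigma^m_s\Vert_{L^1(\F)}$ is $O(e^{-3sr^2/8})$ uniformly on the set where $|\mu-m|\ge r$.
\end{remark}

\end{document}
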